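# Relative invariants and the homomorphisms between scalar generalized Verma modules of maximal parabolic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Matumoto's classification of the homomorphisms between scalar generalized Verma modules attached to a maximal parabolic subalgebra. One argument, valid in all types, shows that such a homomorphism exists exactly when the nilradical carries a relative invariant of the required weight. The classification then follows from classical invariant theory.

*Keywords:* generalized Verma module, relative invariant, twisted differential operator. *MSC:* 17B10, 22E47.

## § 0. Introduction

Let $\mathfrak p$ be a maximal parabolic subalgebra of a complex simple Lie algebra $\mathfrak g$, with nilradical $\mathfrak n$. The modules induced from the characters of $\mathfrak p$ form a family $M[t]$, $t\in\mathbb C$. The subject of this article is the homomorphisms between members of this family. The Casimir operator reduces the problem to deciding when $M[-t]\subseteq M[t]$.

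The answer was found in [Lepowsky 1975] for parabolic subalgebras coming from real rank one, and in [Boe 1985] for commutative $\mathfrak n$. Further cases, at regular integral infinitesimal character, are contained in [Boe-Collingwood 1990].

The complete classification is due to Matumoto ([Matumoto 2003]). His proof combines translation functors, Jantzen's irreducibility criterion and the Kazhdan-Lusztig theory, in a way that depends on the type of $\mathfrak g$ and on the integrality of $t$. Later work on general parabolic subalgebras builds on this result ([Matumoto 2014]), and we know of no other complete proof.

The leading term of a homomorphism $M[-t]\to M[t]$ is a relative invariant on $\mathfrak n$ of weight $2t$. We prove that this evident obstruction is the only one (Theorem 2.1.1):

> $M[-t]\subseteq M[t]$ *if and only if $\mathfrak n$ has a relative invariant of weight $2t$.*

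The construction of the homomorphism from the invariant has three steps.

(1) *Comparison.* For $t\geqslant0$, the irreducibility of $M[-t]$ gives an isomorphism between the algebras of twisted differential operators on $G/P$ with parameters $-t$ and $t$. If there is a nonconstant relative invariant, this isomorphism preserves principal symbols.

(2) *Correction of a quantization.* We take an operator whose principal symbol is the given invariant. By (1), its failure to intertwine is, to leading order, a symplectic vector field on $T^*(G/P)$. This field is Hamiltonian by homogeneity, and its Hamiltonian gives a correction term.

(3) *Absence of poles.* The correction term is a priori only rational. It is a polynomial because nilpotent orbits have even dimension.

We use none of Matumoto's three tools and none of the earlier special cases. The final lists come from the first fundamental theorem of invariant theory, the degrees tabulated in [Sato-Kimura 1977], and two entries of the table of nilpotent orbits of $E_8$.

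Several ideas here have precedents. For commutative $\mathfrak n$, the role of relative invariants is well known (see [Boe 1985] and [Kamita 2005]). The quantization of hypersurfaces in nilradicals by highest weight modules is studied in [Joseph-Melnikov 2003]. Step (1) refines an equality of annihilators from [Borho-Jantzen 1977]. It is an instance of the Weyl group symmetry of quantizations in [Braden-Proudfoot-Webster 2016], and a birational argument similar to ours appears in [Fu 2007] §5. The use of twisted differential operators for this problem goes back to [Matumoto 1993], following [Vogan 1988]. Step (2) was suggested by the principle that Harish-Chandra bimodules are controlled by their monodromy on the open orbit ([Losev 2021]). These results are not needed in the proof.

One entry of our list differs from [Matumoto 2003]. For $F_4$ with Levi factor of type $C_3$, that preprint allows $t\in\frac12\mathbb N$, whereas the correct range is $t\in\mathbb N$. We confirm this directly in 4.4. We have not compared this entry with the journal version.

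The article has four sections. Notations and standard facts are collected in §1. The criterion is proved in §2. It is made explicit for the classical algebras in §3 (Theorem 3.1.1) and for the exceptional ones in §4 (Theorem 4.1.1).

## § 1. Notations and Preliminaries

### 1.1 General notations

We put $\mathbb N=\{0,1,2,\dots\}$. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$. We fix a Cartan subalgebra and a basis $\Pi$ of the root system. The half sum of the positive roots is $\rho$, and the longest element of the Weyl group is $w_0$.

Fix $\alpha\in\Pi$, with fundamental weight $\omega$, and put $\Theta=\Pi-\{\alpha\}$. The coefficient of $\alpha$ in a root defines a grading $\mathfrak g=\bigoplus_j\mathfrak g(j)$. We put
$$\mathfrak l=\mathfrak g(0),\quad \mathfrak n=\bigoplus_{j>0}\mathfrak g(j),\quad \bar{\mathfrak n}=\bigoplus_{j<0}\mathfrak g(j),\quad \mathfrak p=\mathfrak l+\mathfrak n,\quad \bar{\mathfrak p}=\mathfrak l+\bar{\mathfrak n},$$
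and denote the corresponding subgroups by $L,N,\bar N,P,\bar P$. We regard $\omega$ as a character of $\mathfrak p$ and of $\bar{\mathfrak p}$. The character group of $P$ is $\mathbb Z\omega$.

Write $\rho=\rho_\Theta+d\omega$, where $\rho_\Theta$ is the half sum of the positive roots of $\mathfrak l$. Let $c>0$ be the coefficient of $\alpha$ in $\omega$. The Killing form identifies the polynomial ring $\mathbb C[\mathfrak n]$ with $S(\mathfrak g/\mathfrak p)$ and with $S(\bar{\mathfrak n})$.

### 1.2 Relative invariants

A nonzero $h\in\mathbb C[\mathfrak n]$ is a *relative invariant of weight $m$* if
$$(x+m\omega(x))\,h=0\qquad(x\in\mathfrak p).$$
Equivalently, $h(\mathrm{Ad}(p)\xi)=p^{m\omega}h(\xi)$ for $p\in P$. If the coordinates on $\mathfrak g(j)$ are given degree $j$, then
$$\text{every monomial of } h \text{ has degree } mc. \tag{1}$$
In particular, $m$ is a positive integer unless $h$ is constant.

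We recall Richardson's theorem ([Richardson 1974]): $P$ has a dense orbit $\mathrm{Ad}(P)e$ in $\mathfrak n$, and the stabilizer $P_e$ has finite index in $G_e$.

**Lemma 1.2.1.** *Either all relative invariants are constant, or they are the scalar multiples of the powers of one irreducible homogeneous polynomial $f$.*

*Proof.* Because of the dense orbit, a relative invariant is determined up to a scalar by its weight. Comparing $h(\xi)$ with $h(z\xi)$ for $z\in\mathbb C^\times$, we see that it is homogeneous. Its irreducible factors are relative invariants, since $P$ is connected. If $f$ and $f'$ are irreducible of weights $r$ and $r'$, then $f^{r'}$ and $f'^{\,r}$ are proportional, and so are $f$ and $f'$. Q.E.D.

We denote by $r$ the weight of $f$. If there is no $f$, we put $r=\infty$ and read $\frac r2\mathbb N$ as $\{0\}$.

### 1.3 Generalized Verma modules

For $t\in\mathbb C$, put
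$$M[t]=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_{(t-d)\omega}.$$
This is the normalization of [Matumoto 2003]. The infinitesimal character of $M[t]$ is $\rho_\Theta+t\omega$, and $\rho_\Theta$ is orthogonal to $\omega$.

**Lemma 1.3.1.** *Let $s\ne t$. If there is a nonzero homomorphism $M[s]\to M[t]$, then $s=-t$ and $t\in\frac r2\mathbb N$. It is injective and unique up to a scalar.*

*Proof.* The Casimir operator gives $s^2=t^2$, so $s=-t$. A homomorphism amounts to a vector of $M[t]$ on which $\mathfrak p$ acts by $(-t-d)\omega$. The PBW filtration of $M[t]$ is $\mathfrak p$-stable, with graded module $\mathbb C[\mathfrak n]\otimes\mathbb C_{(t-d)\omega}$. So the leading term of this vector is a relative invariant of weight $2t$, and hence a multiple of $f^{2t/r}$.

Two independent such vectors would have a nonzero linear combination of lower degree, which is impossible. Injectivity holds because both modules are free of rank one over the domain $U(\bar{\mathfrak n})$. Q.E.D.

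**Lemma 1.3.2.** *If $t\geqslant0$ is real, then $M[-t]$ is irreducible.*

*Proof.* Let $\lambda-\rho$ be a maximal weight of a nonzero proper submodule. Then $\lambda=\rho_\Theta+\nu+s\omega$, where $\nu$ is orthogonal to $\omega$ and dominant for $\mathfrak l$, and $s<-t$. Hence $|\lambda|^2>|\rho_\Theta-t\omega|^2$. This contradicts the action of the Casimir operator. Q.E.D.

### 1.4 The cotangent bundle

Put $X=G/P$, with base point $o$, and $Y=T^*X=G\times_P\mathfrak n$. The projection to $X$ and the moment map $\mu:Y\to\mathfrak g^*\cong\mathfrak g$ embed $Y$ as a closed subvariety of $X\times\mathfrak g$. Thus $\mu$ is proper. It is generically finite by Richardson's theorem, and its image consists of nilpotent elements.

The ring $R=\mathbb C[Y]$ is a Poisson algebra, graded by the degree along the fibres. Through $\mu$ we regard $\mathfrak g$ as a subspace of $R_1$. Then $x\in\mathfrak g$ acts on functions by $\{x,\cdot\}$.

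By Stein factorization, $R$ is a finite $S(\mathfrak g)$-module and its fraction field is $K=\mathbb C(Y)$. So $K$ is algebraic over the subfield generated by $\mathfrak g$. Consequently,
$$\text{a derivation of } K \text{ which vanishes on } \mathfrak g \text{ is zero.} \tag{2}$$

We write $\mathcal O(m)$ for the line bundle $G\times_P\mathbb C_{-m\omega}$ on $X$, and also for its pull-back to $Y$. For $m>0$, it is very ample on $X$, and $\Gamma(X,\mathcal O(m))$ is an irreducible $G$-module by the Borel-Weil theorem. A relative invariant of weight $m$ is the same thing as a nonzero $G$-invariant section of $\mathcal O(-m)$ on $Y$.

### 1.5 Twisted differential operators

For $s\in\mathbb C$, let $\mathcal D_s$ be the $G$-equivariant sheaf of differential operators on $X$ twisted by $\mathcal O(s-d)$ (see [Beilinson-Bernstein 1993] §2). Put $D_s=\Gamma(X,\mathcal D_s)$. The group $G$ acts rationally on $D_s$, and the differential of this action is $\mathrm{ad}\,\pi_s$, where $\pi_s:U(\mathfrak g)\to D_s$ is the natural homomorphism. We write $\mathrm{ord}$ for the order, with $\mathrm{ord}\,0=-\infty$, and $\sigma_i$ for the symbol of an operator of order $\leqslant i$.

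On the open cell $\bar N\subset X$, we trivialize $\mathcal O(1)$ by an $\bar N$-invariant section. This embeds every $D_s$ in the algebra $D(\bar N)$ of differential operators on $\bar N$, and
$$\pi_s(x)=\tau_x+(s-d)\kappa_x\qquad(x\in\mathfrak g).$$
Here $\tau_x$ is the vector field defined by $x$, and $\kappa_x\in\mathbb C[\bar N]$. We have $\kappa_x=-\omega(x)$ for $x\in\bar{\mathfrak p}$, and $\kappa_x(o)=-\omega(x)$ for $x\in\mathfrak p$. Under $\pi_s$, the module $\mathbb C[\bar N]$ is the restricted dual of $M[s]$.

The next lemma is standard (cf. [Borho-Brylinski 1982]). We recall its proof.

**Lemma 1.5.1.** (1) $\mathrm{gr}\,D_s=R$.

(2) *For $y\in X$ with ideal $\mathfrak m_y$, put $\mathcal M_y=\mathcal D_s/\mathcal D_s\mathfrak m_y$. Then $\mathcal M_o\cong M[-s]$. For each $y$, the action on $\mathcal M_y$ identifies $D_s$ with the algebra of $\mathrm{ad}\,\mathfrak g$-finite endomorphisms of $\mathcal M_y$.*

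*Proof.* (1) The higher direct images of the canonical bundle of a smooth variety under a proper generically finite map vanish ([Grauert-Riemenschneider 1970]). The canonical bundle of $Y$ is trivial, so $H^1(Y,\mathcal O_Y)=0$. That is, $H^1(X,S^jT_X)=0$ for all $j$. By induction on the order, every global symbol lifts to a global operator.

(2) By homogeneity we may take $y=o$. The module $\mathcal M_o$ is free over $U(\bar{\mathfrak n})$ on the class of $1$. For $x\in\mathfrak p$, the field $\tau_x$ vanishes at $o$ and has divergence $2d\omega(x)$ there. So $\mathfrak p$ acts on this class by $\lambda=-2d\omega-(s-d)\omega=(-s-d)\omega$, and $\mathcal M_o\cong M[-s]$.

As a right $\mathcal O_X$-module, $\mathcal D_s$ is the homogeneous bundle with fibre $\mathcal M_o\otimes\mathbb C_{-\lambda}$. For a finite-dimensional $G$-module $V$, Frobenius reciprocity gives
$$\mathrm{Hom}_G(V,D_s)=\mathrm{Hom}_{\mathfrak p}(V\otimes\mathbb C_\lambda,\mathcal M_o)=\mathrm{Hom}_{\mathfrak g}(V\otimes\mathcal M_o,\mathcal M_o)=\mathrm{Hom}_{\mathfrak g}(V,\mathrm{End}\,\mathcal M_o).$$
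The composite is induced by the action of $D_s$. Q.E.D.

## § 2. A necessary and sufficient condition

### 2.1 Statement of the criterion

**Theorem 2.1.1.** *$M[-t]\subseteq M[t]$ if and only if $t\in\frac r2\mathbb N$.*

Necessity is Lemma 1.3.1, and sufficiency is trivial if $r=\infty$.

The equality $w_0\omega=-\omega$ fails only in the following cases (the numbering of the nodes is given in §3 and §4):

- $A_n$ with $2k\neq n+1$;
- $D_n$ with $n$ odd and $k\geqslant n-1$;
- $E_6$ with $k\in\{1,2,4,5\}$.

In these cases $r=\infty$, as shown in 3.2 and 4.5 without any use of the present section. So for the rest of §2 we assume
$$w_0\omega=-\omega,\qquad r<\infty,\qquad 0<t\in\tfrac r2\mathbb N .$$

### 2.2 Two lemmas on a divisor

Put $E=G\times_P\{f=0\}\subset Y$. By Lemma 1.2.1, this is the only $G$-stable prime divisor of $Y$.

**Lemma 2.2.1.** *A graded Poisson automorphism $\vartheta$ of $R$ which fixes $\mathfrak g$ pointwise is the identity.*

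*Proof.* Since $\vartheta$ commutes with every $\{x,\cdot\}$, it is $G$-equivariant. It defines a birational map of $Y$ to itself over $\mathfrak g$. Because $\mu$ is proper, this map is regular at the generic point of $E$. It preserves the symplectic form, so it is étale there. The closure of the image of $E$ is therefore a $G$-stable prime divisor, hence equal to $E$.

It follows that $\vartheta$ preserves the ideal of $E$ in $R$. The component of degree $\deg f$ of this ideal is $f\cdot\Gamma(X,\mathcal O(r))$, an irreducible $G$-module. By Schur's lemma, $\vartheta$ acts on it by a scalar. So $\vartheta$ fixes the ratios of sections of $\mathcal O(r)$, which generate $\mathbb C(X)$. Since $Y\subset X\times\mathfrak g$, the field $K$ is generated by $\mathbb C(X)$ and $\mathfrak g$. Q.E.D.

**Lemma 2.2.2.** *Let $m\in\mathbb N$ and let $h$ be a rational function on $\mathfrak n$. If $(x+m\omega(x))h$ is a polynomial for every $x\in\mathfrak p$, then $h$ is a polynomial.*

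*Proof.* Suppose that $h$ has a pole of order $j>0$ along an irreducible polynomial $q$. For $x\in\mathfrak p$, the function $xh$ has a pole of order $j+1$ there unless $q$ divides $xq$. So $q$ divides $xq$, and comparison of degrees gives $xq\in\mathbb Cq$. Thus $q$ is a relative invariant, and we may write $h=u/f^j$ with a polynomial $u$ prime to $f$.

The hypothesis now gives
$$\bigl(x+(m+jr)\omega(x)\bigr)u\equiv0\pmod f\qquad(x\in\mathfrak p).$$
Hence $u$ defines a nonzero section of $\mathcal O(-m-jr)$ on $E$.

There are finitely many nilpotent orbits, so the irreducible set $\mu(E)$ is the closure of one of them and has even dimension. But $\dim E=2\dim X-1$ is odd. Therefore every irreducible component of every fibre of $\mu|_E$ has positive dimension. Such a component is a projective subvariety of $X$, on which the negative bundle $\mathcal O(-m-jr)$ has no nonzero section. So our section vanishes on $E$, a contradiction. Q.E.D.

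### 2.3 A comparison result

**Proposition 2.3.1.** *There is an algebra isomorphism $\theta:D_{-t}\to D_t$ with $\theta\circ\pi_{-t}=\pi_t$ which preserves orders and principal symbols.*

*Proof.* Under $\pi_{-t}$, the module $\mathbb C[\bar N]$ is irreducible by Lemma 1.3.2. The subalgebra $\bar{\mathfrak p}$ acts on the function $1$ by $(t+d)\omega$.

Since $w_0\omega=-\omega$, the point $y=w_0o$ has stabilizer $\bar P$. The $D_t$-module $\mathcal M_y$ is the conjugate of $M[-t]$ by $w_0$. So it is irreducible over $\mathfrak g$, and is induced from the character $(t+d)\omega$ of $\bar{\mathfrak p}$. Hence $\mathcal M_y\cong\mathbb C[\bar N]$ as $\mathfrak g$-modules.

The algebra $D_{-t}$ acts on $\mathbb C[\bar N]$ by $\mathrm{ad}\,\mathfrak g$-finite operators. By Lemma 1.5.1 (2), we obtain a homomorphism $\theta:D_{-t}\to D_t$ with $\theta\circ\pi_{-t}=\pi_t$.

Lift homogeneous generators of the $S(\mathfrak g)$-module $R$ to $b_1,\dots,b_l\in D_{-t}$. Every $b\in D_{-t}$ can be written as $\sum\pi_{-t}(u_i)b_i$ with $\deg u_i+\mathrm{ord}\,b_i\leqslant\mathrm{ord}\,b$. So there is a constant $C$ such that
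$$\mathrm{ord}\,\theta(b)\leqslant\mathrm{ord}\,b+C\qquad(b\in D_{-t}).$$
Orders are additive because $R$ is a domain. Applying the inequality to large powers of $b$, we obtain $\mathrm{ord}\,\theta(b)\leqslant\mathrm{ord}\,b$.

Thus $\vartheta=\mathrm{gr}\,\theta$ is a graded Poisson endomorphism of $R$ fixing $\mathfrak g$. The domain $R$ is integral over the image of $S(\mathfrak g)$, so every nonzero ideal meets this image nontrivially. Hence $\vartheta$ is injective. It is bijective because each $R_i$ is finite-dimensional. By Lemma 2.2.1, $\vartheta$ is the identity, and the proposition follows. Q.E.D.

### 2.4 Construction of the homomorphism

We now finish the proof of Theorem 2.1.1. We identify $T^*\bar N$ with $\bar N\times\mathfrak n$, and view functions on $\mathfrak n$ as $\bar N$-invariant functions on $T^*\bar N$. Put $F=f^{2t/r}$ and $\ell=\deg F$.

The Lie algebra $\mathfrak g$ acts on $D(\bar N)$ and on $K$ by
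$$x*A=\pi_{-t}(x)A-A\pi_t(x),\qquad x*H=\{x,H\}-2t\kappa_xH .$$
The first action does not raise orders, and $\sigma_i(x*A)=x*\sigma_i(A)$. The second is the action on rational sections of $\mathcal O(-2t)$, written in our trivialization. Hence
$$x*F=0,\qquad x*(FH)=F\{x,H\}. \tag{3}$$

Call an operator $A$ *admissible* if $x*A=0$ for all $x\in\bar{\mathfrak p}$. For homogeneous $h\in\mathbb C[\mathfrak n]=S(\bar{\mathfrak n})$, let $\mathrm{Op}(h)$ be its symmetrization in $U(\bar{\mathfrak n})$, regarded as a left invariant operator on $\bar N$. Its principal symbol is $h$. Symmetrization is $L$-equivariant, so $\mathrm{Op}(h)$ is admissible whenever $(x+2t\omega(x))h=0$ for all $x\in\mathfrak l$. In particular, $\mathrm{Op}(F)$ is admissible.

Among the admissible operators with principal symbol $F$, choose $\phi$ so that
$$i=\max_{x\in\mathfrak g}\ \mathrm{ord}(x*\phi)$$
is as small as possible. By (3), $i<\ell$.

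If $i=-\infty$, then $\phi$ is a nonzero homomorphism from the restricted dual of $M[t]$ to that of $M[-t]$. Its transpose is the required homomorphism. So we assume $i\geqslant0$ and derive a contradiction.

**Claim 1.** *There is a derivation $\delta$ of $K$, homogeneous of degree $i-1-\ell$, such that $F\,\delta x=\sigma_i(x*\phi)$ for all $x\in\mathfrak g$.*

*Proof of Claim 1.* For $b\in D_{-t}$, put $\Delta(b)=b\phi-\phi\,\theta(b)$. Then
$$\Delta(\pi_{-t}(x))=x*\phi,\qquad \Delta(ab)=a\,\Delta(b)+\Delta(a)\,\theta(b).$$
Let $j$ be the maximum of $\mathrm{ord}\,\Delta(b)-\mathrm{ord}\,b$ over all $b\ne0$. It exists, and $i-1\leqslant j\leqslant\ell$. The formula
$$\delta(\sigma_k(b))=F^{-1}\sigma_{k+j}(\Delta(b))\qquad(\mathrm{ord}\,b\leqslant k)$$
gives a well-defined nonzero linear map $R\to K$, homogeneous of degree $j-\ell$. It is a derivation because $\theta$ preserves symbols, and it extends to $K$. If $j>i-1$, then $\delta$ vanishes on $\mathfrak g$, contrary to (2). So $j=i-1$. □

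**Claim 2.** *There is $H\in K$, homogeneous of degree $i$, such that $x*H=\sigma_i(x*\phi)$ for all $x\in\mathfrak g$.*

*Proof of Claim 2.* Take $\sigma_i$ of the identity $[x,y]*\phi=x*(y*\phi)-y*(x*\phi)$. By (3) and Claim 1,
$$\delta\{x,y\}=\{\delta x,y\}+\{x,\delta y\}\qquad(x,y\in\mathfrak g).$$
The difference of the two sides, taken for arbitrary $x,y\in K$, is a derivation in each variable. By (2), it vanishes identically. Thus $\delta$ is a rational vector field on $Y$ which preserves the symplectic form $\Omega$.

The form $\beta=\iota_\delta\Omega$ is therefore closed. It is homogeneous of degree $i-\ell\neq0$, since $\Omega$ has degree $1$. Cartan's formula for the Euler field $\mathrm{eu}$ of the fibres gives
$$(i-\ell)\beta=d(\iota_{\mathrm{eu}}\beta).$$
Hence $\delta=\{\,\cdot\,,\gamma\}$ for some $\gamma\in K$ homogeneous of degree $i-\ell$. By (3), $H=F\gamma$ has the required property. □

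Since $\phi$ is admissible, $x*H=0$ for $x\in\bar{\mathfrak p}$. So $H$ is a rational function $h$ on $\mathfrak n$, and $(x+2t\omega(x))h=0$ for $x\in\mathfrak l$.

For $x\in\mathfrak p$, the function $x*H=\sigma_i(x*\phi)$ is regular on $T^*\bar N$. Its restriction to the fibre over $o$ is $(x+2t\omega(x))h$. By Lemma 2.2.2, $h$ is a polynomial.

Now $\phi'=\phi-\mathrm{Op}(h)$ is admissible, and its principal symbol is $F$ because $i<\ell$. By Claim 2, $\sigma_i(x*\phi')=0$ for every $x\in\mathfrak g$. This contradicts the choice of $\phi$. Q.E.D.

It remains to compute $r$. The values $r=1,2,\infty$ correspond to $t\in\frac12\mathbb N$, $t\in\mathbb N$ and $t=0$, respectively.

## § 3. Classical Lie algebras

### 3.1 Statement of the result

We number the simple roots in the usual way and take $\alpha=\alpha_k$. In type $D_n$, a diagram automorphism exchanges $k=n-1$ and $k=n$, so we omit $k=n-1$.

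**Theorem 3.1.1.** *$M[-t]\subseteq M[t]$ if and only if $t$ is as in the last column.*

| $\mathfrak g$ | condition on $k$ | $r$ | $t$ |
|---|---|---|---|
| $A_n$ | $2k=n+1$ | $2$ | $\mathbb N$ |
| | $2k\ne n+1$ | $\infty$ | $0$ |
| $B_n$ | $3k<2n+1$ | $2$ | $\mathbb N$ |
| | $3k\geqslant2n+1$, $k$ odd, $k<n$ | $1$ | $\frac12\mathbb N$ |
| | $k=n$ odd | $2$ | $\mathbb N$ |
| | $3k\geqslant2n+1$, $k$ even | $\infty$ | $0$ |
| $C_n$ | $3k\leqslant2n$, $k$ odd | $\infty$ | $0$ |
| | $3k\leqslant2n$, $k$ even | $1$ | $\frac12\mathbb N$ |
| | $3k>2n$ | $2$ | $\mathbb N$ |
| $D_n$ | $3k<2n$ | $2$ | $\mathbb N$ |
| | $3k\geqslant2n$, $k$ odd | $\infty$ | $0$ |
| | $3k\geqslant2n$, $k$ even, $k<n$ | $1$ | $\frac12\mathbb N$ |
| | $k=n$ even | $2$ | $\mathbb N$ |

### 3.2 Relative invariants of the nilradicals

In type $A_n$, $\mathfrak n$ is the space of $k\times(n+1-k)$ matrices. It has a nonconstant relative invariant only if these matrices are square. In that case $f$ is the determinant, of weight $2$.

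In the other types, $G$ preserves a nondegenerate form on $V=\mathbb C^{2k+m}$ which is symmetric ($\varepsilon=1$) or skew ($\varepsilon=-1$). The group $P$ is the stabilizer of an isotropic subspace $U$ of dimension $k$. We have $m=2(n-k)+1$ for $B_n$, and $m=2(n-k)$ for $C_n$ and $D_n$.

Let $\eta$ be the character $\det_U$ of $P$. Then $\eta=\omega$, except that $\eta=2\omega$ when $\varepsilon=1$ and $k=n$.

Identify $\mathfrak g$ with $\Lambda^2V$ or $S^2V$. Then $\mathfrak n$ consists of tensors on $U^\perp$, with matrices
$$\Xi=\begin{pmatrix}B&A\\-\varepsilon A^{\mathsf T}&0\end{pmatrix},\qquad A\in M_{k\times m}(\mathbb C),\quad B^{\mathsf T}=-\varepsilon B .$$
The group $P$ acts by $\Xi\mapsto g\Xi g^{\mathsf T}$, where
$$g=\begin{pmatrix}a&C\\0&b\end{pmatrix},\qquad a\in GL_k,\quad b\in SO_m\text{ or }Sp_m,\quad C\in M_{k\times m}(\mathbb C).$$
In particular, $N$ fixes $A$ and replaces $B$ by $B+AC^{\mathsf T}-\varepsilon CA^{\mathsf T}$.

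**The case $k\leqslant m$.** If $A$ has rank $k$, then $N$ can make $B$ zero. So the relative invariants are the homogeneous invariants of $A$ under $SL_k\times SO_m$ or $SL_k\times Sp_m$. Let $J$ be the matrix of the form on $U^\perp/U$. The first fundamental theorem ([Weyl 1946]) gives the following.

- If $\varepsilon=1$ and $k<m$, then $f=\det(AJA^{\mathsf T})$, with character $2\eta$.
- If $\varepsilon=1$ and $k=m$, then $f=\det A$, with character $\eta$.
- If $\varepsilon=-1$ and $k$ is even, then $f=\mathrm{Pf}(AJA^{\mathsf T})$, with character $\eta$.
- If $\varepsilon=-1$ and $k$ is odd, then $r=\infty$.

**The case $k>m$.** The group $P$ brings a generic $\Xi$ to the form
$$A=\begin{pmatrix}0\\ I_m\end{pmatrix},\qquad B=\begin{pmatrix}B'&0\\0&0\end{pmatrix},$$
where $B'$ has size $k-m$. So a relative invariant restricts to a nonzero relative invariant of $B'$ under $GL_{k-m}$, with the restricted character. Up to scalars, the latter are the powers of $\det B'$ if $B'$ is symmetric, the powers of $\mathrm{Pf}\,B'$ if $B'$ is skew of even size, and the constants otherwise. Conversely, $\det\Xi$ and $\mathrm{Pf}\,\Xi$ restrict to $\pm\det B'$ and $\pm\mathrm{Pf}\,B'$. This gives the following.

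- If $\varepsilon=-1$, then $f=\det\Xi$, with character $2\eta$.
- If $\varepsilon=1$ and $k-m$ is even, then $f=\mathrm{Pf}\,\Xi$, with character $\eta$.
- If $\varepsilon=1$ and $k-m$ is odd, then $r=\infty$.

Substituting the values of $m$ and $\eta$, we obtain the column $r$ of the table. Theorem 3.1.1 follows from Theorem 2.1.1. Q.E.D.

## § 4. Exceptional algebras

### 4.1 Statement of the result

We take $\alpha=\alpha_k$ in the numbering of [Matumoto 2003]:

- $G_2$: $\alpha_1$ is long.
- $F_4$: the diagram is $1-2\Leftarrow3-4$, with $\alpha_1,\alpha_2$ short.
- $E_6$: the chain $1,2,3,4,5$, with $6$ joined to $3$.
- $E_7$: the chain $1,2,3,4,6,7$, with $5$ joined to $4$.
- $E_8$: the chain $1,2,3,4,5,7,8$, with $6$ joined to $5$.

**Theorem 4.1.1.** *The set of $t$ such that $M[-t]\subseteq M[t]$ is as follows. The entries are the values of $k$.*

| $\mathfrak g$ | $t\in\frac12\mathbb N$ | $t\in\mathbb N$ | $t=0$ |
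|---|---|---|---|
| $G_2$ | none | $1,2$ | none |
| $F_4$ | $1$ | $2,3,4$ | none |
| $E_6$ | none | $3,6$ | $1,2,4,5$ |
| $E_7$ | $2,4$ | $1,3,5,6,7$ | none |
| $E_8$ | $3,5,7$ | $1,2,4,6,8$ | none |

By Theorem 2.1.1, it suffices to determine $r$. We write $\xi_j$ for the component of $\xi\in\mathfrak n$ in $\mathfrak g(j)$.

### 4.2 Invariants coming from $\mathfrak g(1)$

The group $N$ acts trivially on $\mathfrak n/[\mathfrak n,\mathfrak n]\cong\mathfrak g(1)$. So an irreducible relative invariant of $L$ on $\mathfrak g(1)$, if there is one, is our $f$. In that case $r=\deg f/c$ by (1).

The number $c$ is a diagonal entry of the inverse Cartan matrix. The degrees below are those of [Sato-Kimura 1977] §7, Table I. The exception is $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^4$, where $f$ is the hyperdeterminant ([Gelfand-Kapranov-Zelevinsky 1994] Chapter 14). Boldface numbers denote irreducible modules of that dimension.

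| $\mathfrak g$ | $k$ | $[\mathfrak l,\mathfrak l]$ | $\mathfrak g(1)$ | $\deg f$ | $c$ | $r$ |
|---|---|---|---|---|---|---|
| $G_2$ | 1 | $A_1$ | $S^3\mathbb C^2$ | 4 | 2 | 2 |
| $F_4$ | 1 | $B_3$ | $\mathbf 8$ | 2 | 2 | 1 |
| | 3 | $A_1A_2$ | $\mathbb C^2\otimes S^2\mathbb C^3$ | 12 | 6 | 2 |
| | 4 | $C_3$ | $\Lambda^3_0\mathbb C^6$ | 4 | 2 | 2 |
| $E_6$ | 3 | $A_1A_2A_2$ | $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^3$ | 12 | 6 | 2 |
| | 6 | $A_5$ | $\Lambda^3\mathbb C^6$ | 4 | 2 | 2 |
| $E_7$ | 1 | $E_6$ | $\mathbf{27}$ | 3 | 3/2 | 2 |
| | 2 | $A_1D_5$ | $\mathbb C^2\otimes\mathbf{16}$ | 4 | 4 | 1 |
| | 3 | $A_2A_4$ | $\mathbb C^3\otimes\Lambda^2\mathbb C^5$ | 15 | 15/2 | 2 |
| | 4 | $A_1A_2A_3$ | $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^4$ | 12 | 12 | 1 |
| | 5 | $A_6$ | $\Lambda^3\mathbb C^7$ | 7 | 7/2 | 2 |
| | 6 | $A_1A_5$ | $\mathbb C^2\otimes\Lambda^2\mathbb C^6$ | 12 | 6 | 2 |
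| | 7 | $D_6$ | $\mathbf{32}$ | 4 | 2 | 2 |
| $E_8$ | 1 | $E_7$ | $\mathbf{56}$ | 4 | 2 | 2 |
| | 2 | $A_1E_6$ | $\mathbb C^2\otimes\mathbf{27}$ | 12 | 6 | 2 |
| | 3 | $A_2D_5$ | $\mathbb C^3\otimes\mathbf{16}$ | 12 | 12 | 1 |
| | 4 | $A_3A_4$ | $\mathbb C^4\otimes\Lambda^2\mathbb C^5$ | 40 | 20 | 2 |
| | 6 | $A_7$ | $\Lambda^3\mathbb C^8$ | 16 | 8 | 2 |
| | 8 | $D_7$ | $\mathbf{64}$ | 8 | 4 | 2 |

This settles $E_7$. The remaining nodes are treated below.

### 4.3 $G_2$

Let $k=2$. Then $X$ is the quadric of isotropic lines in the $7$-dimensional module, and $o$ is the line of a vector $v$ of weight $\omega$. So $\mathfrak n=T_o^*X\cong\mathbb Cv\otimes(v^\perp/\mathbb Cv)$ carries a relatively invariant quadratic form of rank $5$ and weight $2$. It is irreducible, so $r=2$.

### 4.4 $F_4$

Let $k=2$. Then $c=6$, $\mathfrak g(1)=\mathbb C^2\otimes\mathbb C^3$ and $\mathfrak g(2)=S^2\mathbb C^2\otimes\Lambda^2\mathbb C^3$. We view $\xi_1$ as a binary linear form with values in $\mathbb C^3$, and $\xi_2$ as a binary quadratic form with values in $\Lambda^2\mathbb C^3$. The bracket on $\mathfrak g(1)$ is the pointwise exterior product.

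The group $N$ fixes $\xi_1$ and changes $\xi_2$ by terms $y\wedge\xi_1$. Hence it fixes the binary cubic $\xi_1\wedge\xi_2$. The discriminant of this cubic is a relative invariant. Its degree in the sense of (1) is $4+2\cdot4=12$, so its weight is $2$.

For fixed generic $\xi_1$, the linear map $\xi_2\mapsto\xi_1\wedge\xi_2$ is onto the space of binary cubics. The discriminant of binary cubics is irreducible, so our invariant is not a square. Thus $r=2$.

**Remark.** For $k=4$, [Matumoto 2003] Theorem 4.3.1 (4), where $\Theta^3$ is a misprint for $\Theta^4$, asserts an embedding at $t=\frac12$. One sees directly that there is none.

Here $\omega$ is the highest root, and $\mathfrak g(-1)$ is an irreducible symplectic module. Let $v$ be the generator of $M[\frac12]$. A generator of $M[-\frac12]$ would be $uv$ with $u$ an $[\mathfrak l,\mathfrak l]$-invariant in $S^2\mathfrak g(-1)\oplus\mathfrak g(-2)\subset U(\bar{\mathfrak n})$. The first summand has no invariant, so $u\in\mathfrak g(-2)$. But then $xuv=[x,u]v\neq0$ for $0\ne x\in\mathfrak g(1)$. The discrepancy arises because the integral root system at this parameter has type $C_4$, whereas the preprint takes it to be $A_1\times B_3$.

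### 4.5 $E_6$

By [Sato-Kimura 1977] §7, Table III, there is no nonconstant relative invariant on the half-spin module of $GL_1\times Spin_{10}$, nor on the module $\mathbb C^2\otimes\Lambda^2\mathbb C^5$ of $GL_2\times SL_5$. For $k=1,5$, the first of these is $\mathfrak n$, so $r=\infty$.

For $k=2,4$, the second is $\mathfrak g(1)$, and $\mathfrak n=\mathfrak g(1)\oplus\Lambda^4\mathbb C^5$. The bracket of two pairs of $2$-vectors is
$$[(a_1,a_2),(b_1,b_2)]=a_1\wedge b_2-a_2\wedge b_1 .$$
If $b_2$ has rank $4$, then $\Lambda^2\mathbb C^5\wedge b_2=\Lambda^4\mathbb C^5$. So for generic $\xi_1$, the group $N$ can make $\xi_2$ zero. Every relative invariant therefore depends on $\xi_1$ alone, and $r=\infty$.

### 4.6 $E_8$

For $k=5$ and $k=7$, the element $e$ of 1.2 lies in the nilpotent orbit $A_6+A_1$ and $A_4+A_2+A_1$, respectively ([de Graaf-Elashvili 2009] §4). For both orbits, $G_e$ is connected and its reductive quotient is simple of type $A_1$ ([Carter 1985] §13.1). Hence $P_e=G_e$, and this group has no nontrivial character.

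So $\mathrm{Ad}(p)e\mapsto p^{\omega}$ is a well-defined rational function on $\mathfrak n$, relatively invariant of weight $1$. Its numerator and denominator are relative invariants, so it is a multiple of an integral power of $f$. Thus $r=1$.

This completes the proof of Theorem 4.1.1. Q.E.D.

## References

[Beilinson-Bernstein 1993] A. Beilinson and J. Bernstein, A proof of Jantzen conjectures, *Adv. Soviet Math.* **16**, Part 1 (1993), 1–50.

[Boe 1985] B. Boe, Homomorphisms between generalized Verma modules, *Trans. Amer. Math. Soc.* **288** (1985), 791–799.

[Boe-Collingwood 1990] B. Boe and D. H. Collingwood, Multiplicity free categories of highest weight representations I, II, *Comm. Algebra* **18** (1990), 947–1032, 1033–1070.

[Borho-Brylinski 1982] W. Borho and J.-L. Brylinski, Differential operators on homogeneous spaces I, *Invent. Math.* **69** (1982), 437–476.

[Borho-Jantzen 1977] W. Borho and J. C. Jantzen, Über primitive Ideale in der Einhüllenden einer halbeinfachen Lie-Algebra, *Invent. Math.* **39** (1977), 1–53.

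[Braden-Proudfoot-Webster 2016] T. Braden, N. Proudfoot and B. Webster, Quantizations of conical symplectic resolutions I: local and global structure, *Astérisque* **384** (2016), 1–73.

[Carter 1985] R. W. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

[Fu 2007] B. Fu, Extremal contractions, stratified Mukai flops and Springer maps, *Adv. Math.* **213** (2007), 165–182.

[Gelfand-Kapranov-Zelevinsky 1994] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[de Graaf-Elashvili 2009] W. A. de Graaf and A. Elashvili, Induced nilpotent orbits of the simple Lie algebras of exceptional type, *Georgian Math. J.* **16** (2009), 257–278.

[Grauert-Riemenschneider 1970] H. Grauert and O. Riemenschneider, Verschwindungssätze für analytische Kohomologiegruppen auf komplexen Räumen, *Invent. Math.* **11** (1970), 263–292.

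[Joseph-Melnikov 2003] A. Joseph and A. Melnikov, Quantization of hypersurface orbital varieties in $\mathfrak{sl}_n$, *Progr. Math.* **213** (2003), 165–196.

[Kamita 2005] A. Kamita, The $b$-functions for prehomogeneous vector spaces of commutative parabolic type and universal generalized Verma modules, *Publ. Res. Inst. Math. Sci.* **41** (2005), 471–495.

[Lepowsky 1975] J. Lepowsky, Conical vectors in induced modules, *Trans. Amer. Math. Soc.* **208** (1975), 219–272.

[Losev 2021] I. Losev, Harish-Chandra bimodules over quantized symplectic singularities, *Transform. Groups* **26** (2021), 565–600.

[Matumoto 1993] H. Matumoto, On the existence of homomorphisms between scalar generalized Verma modules, *Contemp. Math.* **145** (1993), 259–274.

[Matumoto 2003] H. Matumoto, The homomorphisms between scalar generalized Verma modules associated to maximal parabolic subalgebras, arXiv:math/0309454; journal version in *Duke Math. J.* **131** (2006), 75–118.

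[Matumoto 2014] H. Matumoto, On the homomorphisms between scalar generalized Verma modules, *Compos. Math.* **150** (2014), 877–892.

[Richardson 1974] R. W. Richardson, Conjugacy classes in parabolic subgroups of semisimple algebraic groups, *Bull. London Math. Soc.* **6** (1974), 21–24.

[Sato-Kimura 1977] M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, *Nagoya Math. J.* **65** (1977), 1–155.

[Vogan 1988] D. A. Vogan Jr., Irreducibility of discrete series representations for semisimple symmetric spaces, *Adv. Stud. Pure Math.* **14** (1988).

[Weyl 1946] H. Weyl, *The classical groups*, second edition, Princeton University Press, 1946.
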